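\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\Wrap}{\mathcal W}
\newcommand{\TQ}{T^{*}Q}
\newcommand{\Tq}{T^{*}_{q}Q}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Null}{\operatorname{Null}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\down}{\operatorname{down}}
\def\co{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Twisted complexes of fibres are Lagrangians]{Twisted complexes of cotangent fibres are Lagrangians below the middle dimension}
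\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abouzaid showed that every exact Lagrangian brane in the cotangent bundle of a closed oriented $n$-manifold is a twisted complex of cotangent fibres. We bound the depth of this complex by the topology of the Lagrangian, and prove a converse: over the rationals, every twisted complex of depth less than $n/2$ is an embedded exact Lagrangian. For each manifold of dimension at least five, we determine all depths for which every twisted complex is a Lagrangian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Q$ be a closed connected oriented smooth manifold of dimension $n\geq 1$, and let $\Wrap(\TQ)$ be the wrapped Fukaya category over a commutative ring $R$, with background class $w_2(Q)$. Its objects are properly embedded exact Lagrangians, conical at infinity and not necessarily connected, with a grading and a relative Pin structure. They carry no local systems or bounding cochains. Abouzaid \cite{fibre,loops} proved that a cotangent fibre generates, and that there is a cohomologically fully faithful functor
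\begin{equation*}
\cF \co \Wrap(\TQ)\to \Tw(A), \qquad A=C_*(\Omega_qQ;R),
\end{equation*}
which becomes an equivalence when the source is replaced by its triangulated closure. We show that, in a sharp range, no closure is needed.

We grade homologically, and view a twisted complex as a differential graded $A$-module which is free on finitely many homogeneous generators, each standing for a shifted fibre. Order the generators by the transitive closure of the relation ``$w<v$ if $w$ occurs in $\partial v$''. An object has \emph{depth at most $k$} if it is quasi-isomorphic to a twisted complex in which
\begin{equation}\label{eq:depth}
|v|-|w|\leq k \quad\text{whenever } w<v .
\end{equation}
Such an object is built from finite sums of shifted fibres by $k$ cones. Neither the number of generators nor the total range of their degrees is restricted. An object is \emph{geometric} if it is quasi-isomorphic to some $\cF(L)$. We fix a triangulation of $Q$, and say that $L$ \emph{lies over the $k$-skeleton} if the projection $L\to Q$ is homotopic to a map into the $k$-skeleton.

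\begin{thm}\label{thm:main}
Let $R=\bQ$ and $k\geq 0$.
\begin{enumerate}
\item If $L$ lies over the $k$-skeleton, then $\cF(L)$ has depth at most $k$.
\item If $2k<n$, every object of depth at most $k$ is quasi-isomorphic to $\cF(L)$ for some $L$ lying over the $k$-skeleton.
\item If $n\geq 5$, all objects of depth at most $k$ are geometric if and only if
\begin{equation}\label{eq:criterion}
H^j(Q;E)=0 \quad\text{for all } n-k\leq j\leq k \text{ and all } \bQ[\pi_1Q]\text{-modules } E.
\end{equation}
This condition is necessary in every dimension.
\end{enumerate}
\end{thm}

Thus, for $2k<n$, the functor $\cF$ is a quasi-equivalence from the full subcategory of Lagrangians lying over the $k$-skeleton to the full subcategory of objects of depth at most $k$. Much of this survives with other coefficients.

\begin{thm}\label{thm:integral}
Part (1) of Theorem \ref{thm:main} holds over every field, and over every principal ideal domain with the depth bound $k+1$. Part (2) holds over every subring of $\bQ$ in which the primes $p\leq (k+1)/2$ are invertible.

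Over any ring, if $L\to Q$ is null-homotopic then $L\cong V\otimes \Tq$, where $V$ is the Floer complex of $Q$ and $L$. If $n\geq 3$, then $V\otimes \Tq$ is geometric for every finite complex $V$ of free abelian groups.
\end{thm}

\begin{rem}
The closest earlier work is that of Lazarev and Sylvan \cite{LS}, who study the image of $\Wrap(\TQ)$ in its triangulated closure. They prove the statement about null-homotopic Lagrangians when $Q$ is simply connected and spin. They record an extension, due to Abouzaid, to manifolds with finite fundamental group and spin universal cover, and expect one for infinite fundamental groups. For $n\geq 5$ they realise every $V\otimes\Tq$ by a Lagrangian disc; our Lagrangians need not be discs. Over $\bQ$, their results concern the case $k=0$. Kim \cite{Kim} proves that null-homotopic conormal bundles split over a field, for every $Q$.
\end{rem}

\begin{rem}
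Abouzaid's theorem has been extended to Weinstein manifolds \cite{CDGG,GPS} and to filtered categories \cite{ABC,GVZ}. Hanlon, Hicks and Lazarev \cite{HHL} bound the generation time of the fibre, with direct summands allowed, by the Lusternik--Schnirelmann category of $Q$. These results express Lagrangians by twisted complexes. In the opposite direction, dimer models produce Lagrangians from two-term complexes on $T^2$ (see \cite{TWZ}), and Kuo and Williams \cite{KW} associate singular analogues in $T^n$ to longer free resolutions.
\end{rem}

\begin{rem}
We do not describe the whole image of $\cF$. When \eqref{eq:criterion} fails, we do not decide which individual objects of depth at most $k$ are geometric. Nor do we determine whether the small primes in Theorem \ref{thm:integral} must be inverted, or whether \eqref{eq:criterion} is sufficient in dimensions $3$ and $4$.
\end{rem}

The proof rests on four propositions. For a space $X$ with a map to $Q$, let $[X]$ be the $A$-module of chains on the homotopy fibre over $q$, and let $[X,X']$ be the relative version. An object is \emph{induced from $X$} if it is quasi-isomorphic to the image of a twisted complex over the path category of $X$. This notion depends only on the homotopy class of the map.

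\begin{prop}\label{prop:induced}
The object $\cF(L)$ is induced from $L$. An object induced from a finite $k$-dimensional simplicial complex has depth at most $k$ if $R$ is a field, and at most $k+1$ if $R$ is a principal ideal domain.
\end{prop}

For the converse we first realise a twisted complex by a degenerate critical set. Let $\varpi\co Z\to Q$ be a smooth map, and let $F$ be a function on $Z$ whose critical set $Y$ is compact and contained in $F^{-1}(0)$. The flow lines near $Y$ of a small Morse perturbation define a twisted complex $\cM(F)$ over $A$ (see Appendix \ref{sec:local}), which is induced from any neighbourhood of $Y$. Let $\Null(F)\subset TZ$ be the union of the kernels of the Hessians of $F$ at the points of $Y$. A subset of a manifold has \emph{dimension at most $d$} if it is covered by countably many submanifolds of dimension at most $d$.

\begin{prop}\label{prop:critical}
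Suppose that $R\subset\bQ$ and that the primes $p\leq(k+1)/2$ are invertible in $R$. Every object of depth at most $k$ is quasi-isomorphic to a shift of $\cM(F)$, for some $(Z,\varpi,F)$ with $\dim Y\leq k$ and $\dim\Null(F)\leq 2k$.
\end{prop}

The manifold $Z$ has very large dimension. The next result brings us back to dimension $n$.

\begin{prop}\label{prop:lagrangian}
Suppose that $\varpi$ is injective on $Y$, and that $d\varpi$ kills no non-zero vector of $\Null(F)$. Then $\cM(F)\cong\cF(L)$ for a Lagrangian $L$ which projects into any prescribed neighbourhood of $\varpi(Y)$.
\end{prop}

\begin{prop}\label{prop:obstruction}
If $R=\bQ$ and \eqref{eq:criterion} fails, then some object of depth at most $k$ is not geometric.
\end{prop}

These are proved in Sections \ref{sec:induced}--\ref{sec:obstruction}, in that order.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:integral}]
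The depth bounds follow from Proposition \ref{prop:induced}. The statement about null-homotopic Lagrangians is part of Lemma \ref{lem:evaluate}.

For part (2), take $(Z,\varpi,F)$ from Proposition \ref{prop:critical}. Since $Y\times Y$ and $\Null(F)$ have dimension at most $2k<n$, a generic perturbation of $\varpi$ satisfies the hypotheses of Proposition \ref{prop:lagrangian}. It also makes $\varpi(Y)$ disjoint from the $(n-k-1)$-skeleton of the dual cell decomposition, whose complement deformation retracts to the $k$-skeleton. This gives the required $L$, the shift being absorbed in its grading. The last claim of Theorem \ref{thm:integral} is the case $k=1$, since $V$ is a direct sum of complexes with at most two generators.

In part (3), necessity is Proposition \ref{prop:obstruction}. For sufficiency we may assume $2k\geq n$. Let $M$ have depth at most $k$. By Proposition \ref{prop:critical} and general position with respect to the dual skeleton, $M$ is induced from the $k$-skeleton $K$. Let $K_0$ be the skeleton of dimension $k_0=\lfloor (n-1)/2\rfloor\geq 2$. The homotopy fibre $\Gamma$ of $K_0\to Q$ is $(k_0-1)$-connected, hence simply connected, so we can form the fibrewise rationalisation $K_0\to K_0'\to Q$ (see \cite{BK}). The obstructions to a section of $K_0'\to Q$ over $K$ lie in $H^j(Q;\pi_{j-1}\Gamma\otimes\bQ)$ for $k_0<j\leq k$. They vanish by \eqref{eq:criterion}, because $n-k\leq k_0+1$. Hence $M$ is induced from $K_0'$.

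The map $K_0\to K_0'$ is an isomorphism on $\pi_1$ and on higher rational homotopy groups, so it induces a quasi-isomorphism on rational chains of loop spaces. Therefore $M$ is induced from $K_0$. It has depth at most $k_0$ by Proposition \ref{prop:induced}, and is geometric by part (2).
\end{proof}

\section{From Lagrangians to twisted complexes}\label{sec:induced}

\subsection{Evaluating strips on the Lagrangian}
We recall the definition of $\cF(L)$ from \cite[Section 2.2]{loops}. For $L$ transverse to $Q$, the generators are the points of $Q\cap L$. One considers holomorphic strips $u\co\bR\times[0,1]\to\TQ$ with $u(\bR\times 0)\subset Q$ and $u(\bR\times 1)\subset L$. The differential is obtained by pushing fundamental chains of their compactified moduli spaces to the spaces of Moore paths in $Q$, by restriction to $\bR\times 0$.

The parametrisation of these paths is immaterial as long as breaking corresponds to concatenation, since two such parameters can be interpolated linearly. Following Barraud and Cornea \cite[Section 2.2]{BC}, we use the action of $u(s,\cdot)$ as the parameter.

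\begin{lem}\label{lem:evaluate}
The object $\cF(L)$ is induced from $L$. If $L\to Q$ is null-homotopic, then $\cF(L)\cong V\otimes A$, where $V$ is the Floer complex of $Q$ and $L$.
\end{lem}
\begin{proof}
For each $t\in[0,1]$, project the line $s\mapsto u(s,t)$ to $Q$. The resulting Moore path depends continuously on $(u,t)$, and broken strips give concatenated paths. We obtain a twisted complex over the category whose morphisms are $[0,1]$-families of Moore paths with fixed endpoints. The inclusion of the constant families is a quasi-equivalence on chains, and evaluation at either end is a left inverse to it. So $t=0$ and $t=1$ give quasi-isomorphic twisted complexes. The first is $\cF(L)$, and the second is the image of a twisted complex over the path category of $L$. Mapping $L$ to a point retains only the rigid strips, and turns the latter into $V$.
\end{proof}

\subsection{The depth of an induced complex}
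Let $K$ be a finite $k$-dimensional simplicial complex mapping to $Q$. Put $\ell=k$ if $R$ is a field, and $\ell=k+1$ if $R$ is any other principal ideal domain. A \emph{diagram} is a functor from the poset of simplices of $K$ to $R$-modules. Let $P_\sigma$ be the projective diagram with value $R$ on the simplices containing $\sigma$ and $0$ elsewhere. We call a finite complex of finite sums of the $P_\sigma$ \emph{cellular}, and we order its summands by means of the non-zero entries of the differential, as in the introduction.

\begin{lem}\label{lem:diagrams}
A complex of diagrams with bounded, finitely generated homology is quasi-isomorphic to a cellular complex in which $|v|-|w|\leq\ell$ whenever $w<v$.
\end{lem}
\begin{proof}
A diagram $D$ with finitely generated free values has the bar resolution, whose $i$th term is $\bigoplus_{\sigma_0\subsetneq\dots\subsetneq\sigma_i}D(\sigma_0)\otimes P_{\sigma_i}$. It has length at most $k$. Passing to a first syzygy if $R$ is not a field, we see that each homology diagram $H_j$ has a cellular resolution $D_{\bullet,j}$ of length at most $\ell$.

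Build the complex from its truncations, attaching the resolutions one at a time in order of decreasing $j$. The attaching maps have components $D_{i,j}\to D_{i',j'}$ with $j'>j$ and $i'+j'=i+j-1$. So every entry of the total differential lowers $i$, and a chain of non-zero entries has length at most $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:induced}]
The first claim is in Lemma \ref{lem:evaluate}. For the second, recall that derived local systems on $K$, that is, modules over its path category, are the same as complexes of diagrams all of whose structure maps are quasi-isomorphisms. These form the right orthogonal of the cones of the maps $P_\sigma\to P_\tau$, for $\tau\subset\sigma$, and these cones are compact objects.

By Neeman's localisation theorem \cite[Theorem 2.1]{Neeman}, the left adjoint of the inclusion of local systems is fully faithful on the Verdier quotient of the cellular complexes by these cones. The essential image of this quotient is therefore triangulated. It contains the free modules, which are the images of the $P_\sigma$, so it contains every twisted complex over $K$. After inducing to $Q$, the left adjoint becomes the functor $\Phi$ which takes $P_\sigma$ to the module $[\St\sigma]\simeq A$ of the open star. Thus every object induced from $K$ is $\Phi(C)$ for a complex $C$ as in Lemma \ref{lem:diagrams}.

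We now construct a twisted complex with one generator for each summand of $C$, together with a map to $\Phi(C)$ which restricts to a quasi-isomorphism over every downward closed set of summands. Suppose that the summands below $v$ have been treated. The quotient $\Phi(C_{\leq v})/\Phi(C_{<v})$ is quasi-isomorphic to a free module on one generator of degree $|v|$. Lift this generator to a chain in $\Phi(C_{\leq v})$. After correcting the lift by a chain in $\Phi(C_{<v})$, its boundary is the image of a cycle in the span of the generators $w<v$. Take this cycle to be $\partial v$, and send $v$ to the corrected lift. The result has depth at most $\ell$.
\end{proof}

\section{From twisted complexes to critical sets}\label{sec:critical}

Let $R$ be as in Proposition \ref{prop:critical}, and let $M$ satisfy \eqref{eq:depth}. We shift $M$ so that every generator has degree greater than $2k+1$, and fix an integer $m$ much larger than $n$ and all these degrees. Set
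\begin{equation*}
\up(v)=\max_{u\geq v}\,(|u|-|v|),\qquad \down(v)=\max_{w\leq v}\,(|v|-|w|).
\end{equation*}
Then
\begin{equation}\label{eq:updown}
\up(v)+|v|-|w|+\down(w)\leq k\quad\text{whenever } w\leq v.
\end{equation}

\subsection{A Morse flow modelled on a twisted complex}
Consider a Morse function $f$ with a critical point of index $|v|$ for each generator $v$, and a descending pseudo-gradient $X$. Write $U_v$ and $S_v$ for the unstable and stable manifolds. We call $X$ \emph{ordered} if $U_v$ meets $S_w$ only when $w\leq v$. In that case, the breaking of flow lines gives
\begin{equation}\label{eq:closures}
\overline{U}_v\subset\bigcup_{w\leq v}U_w,\qquad \overline{S}_v\subset\bigcup_{u\geq v}S_u .
\end{equation}

\begin{lem}\label{lem:handles}
There is a compact $m$-dimensional cobordism $Z$ mapping to $Q$, carrying such a function $f$ with distinct critical values and an ordered pseudo-gradient, for which $[Z,\partial_-Z]\cong M$.
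\end{lem}
\begin{proof}
Let $\nu$ be a closed tubular neighbourhood of $Q$ in $\bR^m$. Starting from $Z=\partial\nu\times[0,1]$, we attach one handle for each generator, in an order refining $<$. For a downward closed set $I$ of generators already treated, let $Z_I$ be the complement in $\nu\cup Z$ of the $S_u$ with $u\notin I$. Up to homotopy, this open set is $\nu$ with one cell attached for each element of $I$. We maintain the following data: a stable framing of $\nu\cup Z$, a retraction to $Q$, and a module map from the span of the treated generators to $[\nu\cup Z,\nu]$ which takes the span of each $I$ quasi-isomorphically to $[Z_I,\nu]$.

Let $v$ be the next generator, $I=\{w : w<v\}$, and $\Gamma$ the homotopy fibre of $Z_I\to Q$. Then $\partial v$ defines a class in $H_{|v|-1}(\Gamma;R)$. By \eqref{eq:depth}, $\Gamma$ is $(|v|-k-1)$-connected, so this degree is in the stable range. In the Atiyah--Hirzebruch spectral sequence for the stable homotopy of $\Gamma$, the differentials on this class involve only the stable stems $\pi_j^s\otimes R$ with $1\leq j\leq k-2$. These vanish, because the positive stems are finite and $p$-torsion first occurs in degree $2p-3$. Hence a unit multiple of the class is represented by a sphere in $\Gamma$, that is, by a sphere in $Z_I$ with a null-homotopy of its image in $Q$.

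Since $m$ is large, we can move this sphere off $Q$, hence into $Z$, and off all unstable manifolds. The backward flow then carries it, inside $Z_I$, to $\partial_+Z$, where we make it embedded. Its normal bundle is trivial, and we frame it so that the stable framing extends over the handle. The attaching sphere misses $S_u$ for $u\notin I$, so the flow remains ordered.

The null-homotopy extends the retraction over the handle, and lifts the new cell to the homotopy fibre. We send $v$ to the appropriate unit multiple of this cell, corrected by a chain in $\Gamma$ so as to obtain a chain map. The five lemma completes the inductive step. At the end, excision gives $[Z,\partial_-Z]\cong[\nu\cup Z,\nu]\cong M$.
\end{proof}

\subsection{Compressing a cone}
We shall replace $f$ by a function which is critical along all connecting flow lines. Transversally to $U_v$, the union of the unstable manifolds is a cone. To control Hessians we need to move this cone into a small linear subspace, which we do by Whitney's projection argument.

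For a non-negative function, $\Null$ denotes the union of the kernels of the Hessians at its zeros. A \emph{positive multiple} of a function is its product with a smooth positive function. Let $V=V'\oplus V''$ be an orthogonal splitting with $\dim V'=2j$ and $V''\neq0$, and let $\bS$ be the unit sphere of $V$. Let $\phi$ be a smooth strictly increasing function on $[0,\infty)$, vanishing to infinite order at $0$, with $\phi(r)=r^2$ for $r\geq 1/2$. A smooth function $a'\geq0$ on the unit sphere of $V'$ defines the smooth function
\begin{equation}\label{eq:cone}
\alpha(x)=\phi(|x'|)\,a'(x'/|x'|)+|x''|^2
\end{equation}
on $V$. It is non-decreasing along rays, and its Hessian at the origin has kernel $V'$.

\begin{lem}\label{lem:compress}
Let $a_0\geq 0$ be a smooth function on $\bS$ with $\dim a_0^{-1}(0)\leq j-1$ and $\dim\Null(a_0)\leq 2j-2$. There are a function $a'$ and a diffeomorphism $\psi$ of $\bS$ isotopic to the identity such that, for every choice of $\phi$, the function $a_0\circ\psi$ is a positive multiple of $\alpha|_{\bS}$.
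\end{lem}
\begin{proof}
If $j=0$ then $a_0$ is positive and $\alpha=|x|^2$. Otherwise use the coordinates $\theta'=x'/|x'|$ and $\theta''=x''/|x'|$. Omitting one value of $\theta'$, they give a chart $\bR^{2j-1}\times V''$ on $\bS$. Move the zero set into this chart by an isotopy. After a generic linear change close to the identity, the projection to $\bR^{2j-1}$ is injective on the zero set and kills no non-zero vector of $\Null(a_0)$.

The Hessian in the $V''$ direction is then positive definite. Near the zero set, the fibrewise minima therefore form the graph of a smooth map $g$, and
\begin{equation*}
a_0(\theta',g(\theta')+\zeta)=a'(\theta')+|P(\theta',\zeta)\zeta|^2
\end{equation*}
with $P$ symmetric and positive definite. Interpolating $g$ to $0$ and $P$ to the identity shows that the map $(\theta',g+\zeta)\mapsto(\theta',P\zeta)$ is isotopic to the inclusion on a neighbourhood of the zero set. Extend this isotopy to $\bS$, and extend $a'$ without new zeros. This proves the claim, since $\alpha=|x'|^2(a'(\theta')+|\theta''|^2)$ near its zeros on $\bS$.
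\end{proof}

\subsection{Two Lyapunov functions}
Pairs of functions of the following kind were used by Wilson and Yorke \cite{WY} to construct isolating blocks. What we need in addition is the bound on their Hessians.

\begin{lem}\label{lem:lyapunov}
We may choose $X$ ordered and Morse--Smale, in such a way that there are smooth functions $a,b\geq0$ on $Z$ with the following properties.
\begin{enumerate}
\item $a^{-1}(0)=\bigcup U_v$, $b^{-1}(0)=\bigcup S_v$, and $Xa\leq0\leq Xb$.
\item Along $U_v$, the Hessian of $a$ has nullity at most $\dim U_v+2\up(v)$.
\item Along $S_v$, the Hessian of $b$ has nullity at most $\dim S_v+2\down(v)$.
\end{enumerate}
\end{lem}
\begin{proof}
After rescaling $f$, the slabs $|f-f(v)|\leq 9$ are disjoint, and each $v$ has a Morse chart with coordinates $(x,y)\in V^s\times V^u$, $|x|,|y|\leq4$, in which
\begin{equation*}
f=f(v)+|x|^2-|y|^2,\qquad X=-x\partial_x+y\partial_y .
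\end{equation*}
Fix a non-increasing cutoff function $\chi$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.

We construct $a$ from the top down, starting with $a=1$. Call a vector field \emph{admissible} if it is tangent to every $U_u$ and the derivative of $a$ along it is a smooth multiple of $a$. Admissible fields form a module over the smooth functions, and their flows preserve $a$ up to positive multiples. The inductive hypothesis is that $a$ has been defined, with the required properties, down to a regular level above the slab of the next critical point $v$. Near this level we require moreover that $Xa=0$, and that admissible fields span the tangent spaces of the $U_u$.

\emph{Step 1: transversality.} Perturb $X$ between this level and the slab, so that all $U_u$ are transverse to $S_v$. By \eqref{eq:closures}, the compact sets $\overline U_u$ and $\overline S_w$ are disjoint unless $w\leq u$, so a small perturbation keeps $X$ ordered. Let $\bar a$ be the extension of $a$ which is constant along flow lines. In the slab it is defined away from $U_v$.

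\emph{Step 2: a product structure.} Identify the hypersurface $|x|=2$ with $\bS\times V^u$, for $y$ small, and let $a_0=\bar a(\cdot,0)$. The zero set of $a_0$ is the union of the manifolds $U_u\cap\bS$ with $u>v$, of dimension $|u|-|v|-1$. Along such a manifold, the Hessian of $a_0$ has nullity at most $|u|-|v|-1+2\up(u)$, by transversality and semi-definiteness. Since $|u|-|v|+\up(u)\leq\up(v)$, Lemma \ref{lem:compress} applies with $j=\up(v)$. It gives $\psi$ and $\alpha$.

By transversality and a partition of unity, the coordinate fields on $V^u$ lift to admissible fields on $\bS\times V^u$ near $y=0$. Integrating them along rays gives diffeomorphisms $\psi_y$ of $\bS$, with $\psi_0$ the identity, which identify the slices of each $U_u$ over $0$ and over $y$, and for which $\bar a(\psi_y\theta,y)$ is a positive multiple of $a_0(\theta)$.

The family $(\psi_y\psi)^{-1}$ is isotopic to the identity. We realise it, for small $y$, as the holonomy of the flow. To do so we add to $X$ a field tangent to the spheres on which $|x|$ and $y$ are constant, supported where $1<|x|<2$ and $y$ is small. For the new flow and the new $\bar a$, there is $\delta\in(0,1)$ such that
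\begin{equation}\label{eq:product}
\parbox{0.8\textwidth}{on $\{|x|=1,\ |y|\leq\delta\}$, the function $\bar a$ is a positive multiple of $\alpha(x)$, and membership in each $U_u$ depends only on $x$.}
\end{equation}
By \eqref{eq:closures}, the support can be chosen so thin that it meets the old $U_u$ only if $u\geq v$, and the old $S_w$ only if $w\leq v$. A new flow line from $u$ to $w$ thus has $w\leq v\leq u$, and $X$ remains ordered.

\emph{Step 3: crossing the critical level.} The function $\kappa=\chi(|x|)\chi(|x||y|/\delta)$ on the slab satisfies $X\kappa\geq0$, and equals $1$ for $|x|\leq\delta/8$. Choose $\phi$ in \eqref{eq:cone} to equal $r^2$ for $r\geq\delta/16$. On the support of $\kappa$ we have $\bar a(x,y)=\bar a(x/|x|,|x|y)$ and $\alpha(x)\leq\alpha(x/|x|)$. By \eqref{eq:product}, $\epsilon\alpha\leq\bar a$ there for some $\epsilon>0$. Define
\begin{equation}\label{eq:extend}
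a=\epsilon\kappa\alpha+(1-\kappa)\bar a .
\end{equation}
This function is smooth, has the required zero set, and satisfies
\begin{equation*}
Xa=(X\kappa)(\epsilon\alpha-\bar a)+\epsilon\kappa X\alpha\leq0 .
\end{equation*}

Along $U_v$, the kernel of its Hessian is $V'\oplus V^u$, of dimension $|v|+2\up(v)$, and the fields $\partial_{y_i}$ are admissible. Near any other zero, $a$ is a positive multiple of $\bar a$, except that for $0<|x|\leq\delta/16$ we must first rescale $x''$ by a function of $|x'|$. That rescaling is a local diffeomorphism fixing the zero set. So the bound on the nullity and the supply of admissible fields are inherited from $\bar a$.

Finally, trivialise the collar $-9\leq f-f(v)\leq-8$ by the flow, and precompose $a$ with a monotone map of the collar coordinate which is the identity near the top and constant near the bottom. This restores the inductive hypothesis. When all critical points have been crossed, $a$ is defined on $Z$ and $X$ is Morse--Smale.

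\emph{Step 4: the function $b$.} Apply the same construction to $(-f,-X)$. The fields now added are tangent to the spheres on which $x$ and $|y|$ are constant, and are supported where $1<|y|<2$ and $x$ is as small as we like. In this region $a=\epsilon\alpha(x)$, and membership in each $U_u$ depends only on $x$. So they change neither $Xa$ nor any unstable manifold. They also leave each $S_v$ unchanged near $v$. Hence $X$ stays Morse--Smale, and Step 1 is not needed. Conversely, the fields added in Step 2 preserve $|x|$ and $y$, so they do not affect the analogue of Step 3 for $b$.
\end{proof}

\subsection{The critical set}
\begin{proof}[Proof of Proposition \ref{prop:critical}]
On the interior of $Z$, put
\begin{equation*}
F=e^{f}a-e^{-f}b,\qquad Y=\bigcup_{w\leq v}U_v\cap S_w .
\end{equation*}
Both $F$ and $dF$ vanish on the compact set $Y$, and $XF<0$ elsewhere. So $Y$ is the critical set of $F$. Its strata have dimension $|v|-|w|\leq k$.

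At a point of $U_v\cap S_w$, the Hessians of $a$ and $b$, viewed as maps to the cotangent space, take values in the annihilators of $TU_v$ and $TS_w$. These annihilators meet only in $0$. The kernel of the Hessian of $F$ is therefore the intersection of the two kernels, which are transverse. Its dimension is at most $|v|-|w|+2\up(v)+2\down(w)$. Locally on the stratum, these kernels lie in a smooth subbundle of at most this rank. Adding the dimension of the stratum and using \eqref{eq:updown}, we obtain $\dim\Null(F)\leq 2k$.

For every $t>0$, the function $F+tf$ is Morse, has the same critical points as $f$, and has $X$ as a pseudo-gradient. By Lemma \ref{lem:invariance}, $\cM(F)$ is the twisted complex of the flow of $X$. Evaluating the compactified unstable discs gives a module map from this complex to $[Z,\partial_-Z]$. It is a quasi-isomorphism on each quotient of the filtration by sublevel sets, hence a quasi-isomorphism; this is the fibration theorem of \cite{BDHO}, which goes back to \cite{BC}. Lemma \ref{lem:handles} concludes the proof.
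\end{proof}

\section{Construction of the Lagrangian}\label{sec:lagrangian}

A function $G(q,\xi)$ on an open subset of $Q\times\bR^N$, for which $0$ is a regular value of $\partial_\xi G$, \emph{generates} the exact Lagrangian immersion
\begin{equation*}
L_G=\{\partial_\xi G=0\}\to\TQ,\qquad (q,\xi)\mapsto(q,\partial_qG).
\end{equation*}
Such an immersion usually has double points. We shall avoid them by making $G$ a polynomial of degree at most two in $\xi$.

\begin{example}
The function $q_1\xi^2+q_2\xi$ generates the embedded surface $q_2=-2q_1\xi$, $p=(\xi^2,\xi)$. It is a graph over $q_1\neq0$, and its two halves are joined along a parabola in the fibre over the origin, where the fibrewise index jumps. Such jumps allow an $n$-dimensional Lagrangian to have generators in arbitrarily many degrees.
\end{example}

\subsection{Reduction to a quadratic family}
We work under the hypotheses of Proposition \ref{prop:lagrangian}, and identify $Y$ with $\varpi(Y)$.

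\begin{lem}\label{lem:quadratic}
There is a function $G$ near $Y\times 0$ in some $Q\times\bR^N$, polynomial of degree at most two in $\xi$, with critical set $Y\times0\subset G^{-1}(0)$, such that $\cM(G)\cong\cM(F)$ and
\begin{equation}\label{eq:estimate}
|\xi|\leq C|dG|.
\end{equation}
\end{lem}
\begin{proof}
Lift $\varpi$ to an embedding of $Z$ in $Q\times\bR^N$, and extend $F$ to a tubular neighbourhood by adding the squared norm on the normal bundle. This changes neither $\cM(F)$ nor $\Null(F)$.

At a point $z\in Y$, no vertical vector lies in the kernel of the Hessian. So, in local coordinates, some $N$ components of $dF$ have invertible derivative in $\xi$. Their common zero set is the graph of a map $g_z$, and $|\xi-g_z(q)|\leq C|dF|$ near $z$. Since $Y$ is compact and projects injectively, a partition of unity on $Q$ patches the $g_z$ into a map $g$ satisfying the same estimate near all of $Y$. Translating the fibres, we assume $g=0$.

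Let $G$ be the second order Taylor polynomial of $F$ in $\xi$ at $\xi=0$. Near $Y$ we have $|dF-dG|\leq C'|\xi|^2\leq\frac12|dF|$. This proves \eqref{eq:estimate}, and shows that every convex combination of $F$ and $G$ has critical set $Y$ in a fixed neighbourhood. Lemma \ref{lem:invariance} gives $\cM(G)\cong\cM(F)$.
\end{proof}

\subsection{Cutting off}
We next pass from a germ to a properly embedded Lagrangian. The cut-off is a version of a Gromoll--Meyer neighbourhood \cite{GM}, chosen so as to remain quadratic in $\xi$.

After rescaling $\xi$, the conclusions of Lemma \ref{lem:quadratic} hold on $O\times\{|\xi|\leq2\}$, where $O$ is a small neighbourhood of $Y$. Choose $\rho\co Q\to(-\infty,1]$ equal to $1$ near $Y$ and negative outside a compact subset of $O$, and put $h=\rho(q)-|\xi|^2$. Near $Y$ we have $|dh|=2|\xi|$, and elsewhere $dG\neq0$. By \eqref{eq:estimate}, after multiplying $G$ by a large constant,
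\begin{equation}\label{eq:small}
|dh|\leq\tfrac12|dG|\quad\text{on }\{h\geq0\}.
\end{equation}
Consider
\begin{equation*}
\Psi(q,\xi,s)=G-sh+s^3/3,\qquad \partial_s\Psi=s^2-h .
\end{equation*}
On the open set where $h>0$ and $|G|<\frac23h^{3/2}$, the equation $\Psi=0$ has a unique solution $s=H(q,\xi)$ with $s^2<h$, and
\begin{equation}\label{eq:dH}
dH=\frac{dG-s\,dh}{h-s^2}.
\end{equation}
By \eqref{eq:small}, $dH$ has positive inner product with $dG$ away from $Y$. So $H$ has critical set $Y$, and $\cM(H)\cong\cM(G)$ by linear interpolation. Along $Y$, the Hessians of $H$ and $G$ agree, so $\partial_\xi H$ is a submersion there. We write $H_0$ for this function $H$.

Now replace $G$ by $G+c_1\cdot\xi+c_2$ and $\rho$ by $\rho+c_3$, for small generic constants, keeping the same notation. This adds an arbitrary affine function of $(\xi,s)$ to $\Psi$. By Sard's theorem, $0$ is a regular value of both $(\Psi,\partial_\xi\Psi)$ and $(\Psi,\partial_\xi\Psi,\partial_s\Psi)$. Hence
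\begin{equation*}
\Sigma=\{\Psi=0,\ \partial_\xi\Psi=0,\ h\geq s^2\}
\end{equation*}
is a compact $n$-manifold with boundary $\{h=s^2\}$, and $\partial_q\Psi\neq0$ on $\partial\Sigma$. The formula
\begin{equation}\label{eq:map}
(q,\xi,s,r)\mapsto(q,\,r\,\partial_q\Psi)
\end{equation}
defines two Lagrangian immersions. On the interior of $\Sigma$, with $r=1/(h-s^2)$, it is the proper immersion $L_H$, which is also generated by $r\Psi+s$ with fibre variables $(\xi,s,r)$. On $\partial\Sigma\times\{r>0\}$ it is the cone generated by $r\Psi$.

\subsection{There are no double points}
The second half of the next proof is the midpoint argument by which a quadratic immersion of a vector space is shown to be injective (see \cite{BCW}).

\begin{lem}\label{lem:embedded}
Both immersions are injective.
\end{lem}
\begin{proof}
Homogenise $\Psi$ to a family of quadratic forms $B_{q,s}$ on $\bR^N\oplus\bR$, so that $\Psi(q,\xi,s)=B_{q,s}(\hat\xi,\hat\xi)$ with $\hat\xi=(\xi,1)$. The equations $\Psi=0$, $\partial_\xi\Psi=0$ are linearly equivalent to $B_{q,s}(\hat\xi,\cdot)=0$.

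Let $(q,\xi_1,s_1)$ and $(q,\xi_2,s_2)$ be points of $\Sigma$ over the same $q$. Both $B_{q,s_1}(\hat\xi_1,\hat\xi_2)$ and $B_{q,s_2}(\hat\xi_1,\hat\xi_2)$ vanish. Subtracting, we find
\begin{equation*}
(s_1-s_2)\left(\rho-\xi_1\cdot\xi_2-\frac{s_1^2+s_1s_2+s_2^2}{3}\right)=0 .
\end{equation*}
On the other hand,
\begin{equation*}
\rho-\xi_1\cdot\xi_2\geq\frac{h(q,\xi_1)+h(q,\xi_2)}2\geq\frac{s_1^2+s_2^2}2=\frac{s_1^2+s_1s_2+s_2^2}3+\frac{(s_1-s_2)^2}6 .
\end{equation*}
Therefore $s_1=s_2$; call this value $s$.

Suppose now that the two points, with parameters $r_1$ and $r_2$, have the same image under \eqref{eq:map}. The quantity $r\,\partial_s\Psi$ is constant, equal to $-1$ for the first immersion and $0$ for the second. Put $e_i=\sqrt{r_i}\,\hat\xi_i$, and let $dB$ be the derivative of $B$ in $(q,s)$. Then $dB(e_1,e_1)=dB(e_2,e_2)$, that is,
\begin{equation}\label{eq:midpoint}
dB(e_1+e_2,\,e_1-e_2)=0 .
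\end{equation}
The vector $e_1+e_2$ is a positive multiple of $\hat\xi_3$, where $\xi_3$ lies between $\xi_1$ and $\xi_2$. It is in the kernel of $B_{q,s}$, and $h$ is concave in $\xi$, so $(q,\xi_3,s)\in\Sigma$. Since $e_1-e_2$ is also in the kernel, \eqref{eq:midpoint} says that $e_1-e_2$ annihilates the image of the linearisation of the equation $B_{q,s}(\hat\xi,\cdot)=0$ at this point. That linearisation is surjective. Hence $e_1=e_2$, so $r_1=r_2$ and $\xi_1=\xi_2$.
\end{proof}

\subsection{The conical end}
It remains to interpolate between $L_H$ and the cone. We do so by making the generating function homogeneous at infinity, as is customary for Lagrangian cobordisms (see \cite{BST}).

\begin{proof}[Proof of Proposition \ref{prop:lagrangian}]
With $\chi$ as in Section \ref{sec:critical} and $T$ large, let $L$ be generated by
\begin{equation*}
r\Psi+s\,\chi(r/T),
\end{equation*}
with fibre variables $(\xi,s,r)$, $r>0$. The equation in $s$ is $r(h-s^2)=\chi(r/T)$, so $(q,\xi,s)$ stays in the compact set $h\geq s^2$. For $r\leq T/2$ we obtain part of $L_H$, and for $r\geq T$ part of the cone.

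Substitute $r=Tr'$ and divide by $T$, which dilates the cotangent fibres. On any compact range of $r'>0$, the function converges smoothly to $r'\Psi$ as $T\to\infty$. For large $T$, the corresponding part of $L$ is therefore regularly cut out and, after dilation, $C^1$-close to a compact part of the cone. By Lemma \ref{lem:embedded}, it is embedded.

The ratio $|p|/r=|\partial_q\Psi|$ is bounded above on $L$, and bounded below where $r$ is large, uniformly in $T$. By Lemma \ref{lem:embedded}, the two preimages of a double point cannot both have $r\leq T/2$, or both have $r\geq T$. They would therefore lie in a fixed compact range of $r'$, which we have just excluded. Thus $L$ is a properly embedded exact Lagrangian, conical at infinity, which projects into $O$. It deformation retracts to its part with $r\leq T/2$, so it inherits the brane structure of $L_H$ described in Appendix \ref{sec:local}.

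Finally, we compute $\cF(L)$. By \eqref{eq:small} and \eqref{eq:dH}, on $L_H$ the norm $|p|$ is bounded below by a quarter of the norm of the unperturbed $dG$, up to an error which tends to $0$ with $(c_1,c_2,c_3)$. So there is $\eta>0$, independent of these constants, such that $L_H\cap\{|p|<\eta\}$ comes from a small neighbourhood of $Y\times0$, on which $H$ converges smoothly to $H_0$. For large $T$, the Lagrangians $L$ and $L_H$ agree in $\{|p|<\eta\}$. In that region $L$ is thus an arbitrarily small exact perturbation of the germ $L_{H_0}$, and a further small perturbation makes it transverse to $Q$. Lemmas \ref{lem:invariance} and \ref{lem:generating} give
\begin{equation*}
\cF(L)\cong\cF(L_{H_0},Y)\cong\cM(H_0)\cong\cM(F).\qedhere
\end{equation*}
\end{proof}

\section{The obstruction in the middle dimensions}\label{sec:obstruction}

\begin{lem}\label{lem:degrees}
A non-zero homogeneous element of $HW^*(L,L)$ which factors through the zero section has cohomological degree between $0$ and $n$.
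\end{lem}
\begin{proof}
Present wrapped Floer cohomology as a direct limit over Hamiltonians which are linear at infinity, as in \cite{AS}. Since $Q$ is compact, the Floer groups between $Q$ and $L$ do not depend on the slope. Products commute with continuation maps. A composition $L\to Q\to L$ therefore comes from the Floer cohomology of $L$ with itself for a small positive slope, which is $H^*(L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
We work in the derived category of all $A$-modules, that is, of derived local systems on $Q$. Up to shift, $\cF(Q)$ is the constant local system $[Q]$, as one sees by applying Lemma \ref{lem:generating} to the zero function on $Q$. For every derived local system $\mathcal E$, Poincar\'e duality gives natural isomorphisms
\begin{equation}\label{eq:duality}
\Hom([Q],\mathcal E[j])=H^j(Q;\mathcal E)\cong H_{n-j}(Q;\mathcal E).
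\end{equation}
Let $i\co K\to Q$ be the inclusion of the $k$-skeleton. Induction $i_!$ is left adjoint to restriction $i^*$, and preserves homology.

Choose $0\neq\gamma\in H^j(Q;E)$ with $n-k\leq j\leq k$. Since $n-j\leq k$, the map $H_{n-j}(K;i^*E)\to H_{n-j}(Q;E)$ is onto. By \eqref{eq:duality}, $\gamma$ factors through $i_!i^*E[j]\to E[j]$. A free resolution of $i^*E[j]$ is a filtered union of finite twisted complexes, and homology commutes with such unions. So $\gamma$ factors as
\begin{equation*}
[Q]\xrightarrow{\ x\ }M'\to E[j],
\end{equation*}
where $M'$ is a twisted complex induced from $K$.

Let $y\co[K]\to[Q]$ be the natural map. The composition $\gamma\circ y$ is the restriction of $\gamma$ to $K$, which is non-zero because $j\leq k$. Hence $x\circ y\neq0$. The object
\begin{equation*}
M=[K]\oplus M'[1]
\end{equation*}
is induced from $K$, so it has depth at most $k$. But $x\circ y$ defines a non-zero endomorphism of $M$ of degree $-1$ which factors through $[Q]$. Since $\cF$ is cohomologically fully faithful, Lemma \ref{lem:degrees} shows that $M$ is not geometric.
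\end{proof}

\begin{example}
Let $Q=S^k\times S^k$. Every rational twisted complex of depth less than $k$ is geometric. The conormal bundles of the two factors have depth at most $k$. Since the factors have non-zero intersection number, the argument above shows that the direct sum of one conormal bundle with a large shift of the other is not geometric.
\end{example}

\appendix

\section{Local Floer theory}\label{sec:local}

We record the version of local Floer and Morse theory used above. The arguments are the usual ones (see, for instance, \cite{Ginzburg}), applied to the twisted complexes of \cite{BC,BDHO}.

\subsection{Invariance}
Let $\hat Q=Q\times\bR^N$, and let $Y\subset\hat Q$ be compact. A \emph{germ} is an exact Lagrangian brane $L$ in a neighbourhood of $Y$ in $T^*\hat Q$, such that $L\cap\hat Q=Y$ and the primitive vanishes on $Y$. Choose a small exact perturbation transverse to $\hat Q$. We define $\cF(L,Y)$ by the recipe of Section \ref{sec:induced}, using only the strips contained in a fixed compact neighbourhood of $Y$, and projecting paths to $Q$.

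Similarly, let $F$ be a function with compact critical set $Y\subset F^{-1}(0)$ on a manifold mapping to $Q$. We define $\cM(F)$ using the descending flow lines of a small Morse--Smale perturbation which lie in a fixed compact neighbourhood of $Y$.

\begin{lem}\label{lem:invariance}
The following hold up to quasi-isomorphism.
\begin{enumerate}
\item $\cF(L,Y)$ and $\cM(F)$ are well defined. They are constant in smooth families whose intersection set, respectively critical set, in a fixed neighbourhood is $Y$.
\item If $XF<0$ away from $Y$, and $X$ is a Morse--Smale pseudo-gradient for arbitrarily small Morse perturbations of $F$, then $\cM(F)$ may be computed using $X$.
\item Let $N=0$, and suppose that the germ $L$ is properly embedded in $\{|p|<\eta\}$. If $L'\in\Wrap(\TQ)$ agrees there with a sufficiently small perturbation of $L$, then $\cF(L')\cong\cF(L,Y)$.
\end{enumerate}
\end{lem}
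\begin{proof}
The energy of a strip is the difference of the values of the primitive at its ends, so it tends to $0$ with the perturbation. By the mean value inequality, the derivative of the strip is then uniformly small. Each path $u(s,\cdot)$ is a short path from $\hat Q$ to the perturbed Lagrangian, and therefore lies close to $Y$. So the strips stay away from the boundary of the chosen neighbourhood, and the moduli spaces have their usual compactifications.

The same estimate confines the continuation strips for nearby data, and the solutions which define homotopies between continuation maps. Their fundamental chains give mutually inverse homotopy equivalences of twisted complexes. The quasi-isomorphism class is thus locally constant in all the data.

In Morse theory, a trajectory which leaves a small neighbourhood of $Y$ crosses a compact region on which $F$ decreases at a definite rate. This is impossible for connecting and continuation trajectories of small perturbations. The same holds for convex combinations of $X$ with the negative gradient. This proves (1) and (2).

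For (3), choose the almost complex structure independent of $t$ on the shell $\eta/3<|p|<2\eta/3$. By monotonicity, a strip crossing this shell has energy bounded below independently of the perturbation. So all strips lie in $\{|p|\leq 2\eta/3\}$.
\end{proof}

\subsection{Generating functions}
Let $F(q,\xi)$ be a generating function. For $t\in[0,1]$, consider the exact Lagrangian immersion
\begin{equation}\label{eq:family}
L_t=\{(q,\xi,\zeta):\partial_\xi F=t\zeta\}\to\TQ\times T^*\bR^N,\qquad (q,\xi,\zeta)\mapsto(q,\partial_qF;\ t\xi,\zeta),
\end{equation}
with primitive $F$. Then $L_1$ is the graph of $dF$, and $L_0=L_F\times T_0^*\bR^N$. We give the graph the brane structure pulled back from the zero section. Each $L_t$ contains $L_F$ as the locus $\zeta=0$, so transport along \eqref{eq:family} defines a brane structure on all of $L_F$.

Our conventions are such that strips between the zero section and a small graph correspond to descending flow lines. For the opposite convention, apply $p\mapsto-p$ to all Lagrangians defined by generating functions.

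\begin{lem}\label{lem:generating}
If the critical set $Y$ of $F$ is compact and contained in $F^{-1}(0)\cap\{\xi=0\}$, then $\cF(L_F,Y)\cong\cM(F)$.
\end{lem}
\begin{proof}
Each $L_t$ meets $\hat Q$ exactly in $Y$. The immersions \eqref{eq:family} are injective on $Y$, hence embeddings on a neighbourhood of $Y$ independent of $t$. By Lemma \ref{lem:invariance}, $\cF(L_0,Y)\cong\cF(L_1,Y)$.

For $L_0$, use a product perturbation and a product almost complex structure. The second component of every strip is constant and regular, so $\cF(L_0,Y)\cong\cF(L_F,Y)$.

For $L_1$, Lemma \ref{lem:invariance} allows us to rescale $F$ until it is $C^2$-small. Extend it from a neighbourhood of $Y$ to $Q\times S^N$, and perturb it to be Morse--Smale. Floer's theorem \cite{Floer} states that, for a suitable almost complex structure, restriction to the boundary identifies the strips between the zero section and the graph of the differential of a $C^2$-small function with the gradient flow lines of that function. Since the two Lagrangians carry the same relative Pin structure and $Q$ is oriented, the orientations are the Morse-theoretic ones. Hence $\cF(L_1,Y)\cong\cM(F)$.
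\end{proof}

\begin{thebibliography}{99}

\bibitem{fibre} M.~Abouzaid, \emph{A cotangent fibre generates the Fukaya category}, Adv. Math. 228 (2011), 894--939.

\bibitem{loops} M.~Abouzaid, \emph{On the wrapped Fukaya category and based loops}, J. Symplectic Geom. 10 (2012), 27--79.

\bibitem{AS} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010), 627--718.

\bibitem{ABC} G.~Ambrosioni, P.~Biran and O.~Cornea, \emph{Approximability for Lagrangian submanifolds}, arXiv:2601.12506.

\bibitem{BC} J.-F.~Barraud and O.~Cornea, \emph{Lagrangian intersections and the Serre spectral sequence}, Ann. of Math. 166 (2007), 657--722.

\bibitem{BDHO} J.-F.~Barraud, M.~Damian, V.~Humili\`ere and A.~Oancea, \emph{Morse homology with DG coefficients}, arXiv:2308.06104.

\bibitem{BCW} H.~Bass, E.~Connell and D.~Wright, \emph{The Jacobian conjecture: reduction of degree and formal expansion of the inverse}, Bull. Amer. Math. Soc. 7 (1982), 287--330.

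\bibitem{BST} F.~Bourgeois, J.~Sabloff and L.~Traynor, \emph{Lagrangian cobordisms via generating families: constructions and geography}, arXiv:1409.3152.

\bibitem{BK} A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{CDGG} B.~Chantraine, G.~Dimitroglou Rizell, P.~Ghiggini and R.~Golovko, \emph{Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, arXiv:1712.09126.

\bibitem{Floer} A.~Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential Geom. 30 (1989), 207--221.

\bibitem{GPS} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024), 499--635.

\bibitem{Ginzburg} V.~Ginzburg, \emph{The Conley conjecture}, Ann. of Math. 172 (2010), 1127--1180.

\bibitem{GM} D.~Gromoll and W.~Meyer, \emph{On differentiable functions with isolated critical points}, Topology 8 (1969), 361--369.

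\bibitem{GVZ} S.~Guillermou, C.~Viterbo and B.~Zhang, \emph{Density of fibers for the filtered Fukaya category of $T^*N$}, arXiv:2602.21759.

\bibitem{HHL} A.~Hanlon, J.~Hicks and O.~Lazarev, \emph{Relating categorical dimensions in topology and symplectic geometry}, arXiv:2308.13677.

\bibitem{Kim} J.~Kim, \emph{Homotopy invariance and splitting of conormal bundles in wrapped Fukaya categories}, arXiv:2612.46043.

\bibitem{KW} C.~Kuo and H.~Williams, \emph{Tropical Lagrangian coamoebae and generalized dimer models}, arXiv:2412.18071.

\bibitem{LS} O.~Lazarev and Z.~Sylvan, \emph{Prime-localized Weinstein subdomains}, arXiv:2009.09490.

\bibitem{Neeman} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 547--566.

\bibitem{TWZ} D.~Treumann, H.~Williams and E.~Zaslow, \emph{Kasteleyn operators from mirror symmetry}, arXiv:1810.05985.

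\bibitem{WY} F.~W.~Wilson and J.~A.~Yorke, \emph{Lyapunov functions and isolating blocks}, J. Differential Equations 13 (1973), 106--123.

\end{thebibliography}

\end{document}
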